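\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\A}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\jx}{\langle x\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Completeness for potentials of degree zero]{A short proof of
asymptotic completeness for $2D$-electromagnetic potentials homogeneous of
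degree zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cornean, Herbst and Skibsted proved the limiting absorption principle and
asymptotic completeness for a charged particle in the plane whose potentials
are homogeneous of degree zero and have zero flux. We give a shorter proof.
An explicit escape function yields a Mourre estimate at every non-exceptional
energy. A single recursion, obtained by localizing a state at the times
$\e^nt_0$, then shows both that the unstable channels are empty and that the
high and small energy wave operators are complete. No resonance condition is
needed at the unstable channels.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:intro}

Let $b$ and $V$ be smooth real functions on $\T=\R/2\pi\mathbb Z$, and write
$x=r(\cos\theta,\sin\theta)$. We consider the symbol
\[
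 h=\tfrac12(\xi-\A)^2+V(\theta),\qquad \A=b(\theta)(-\sin\theta,\cos\theta),
\]
and the operator $H=\frac12(p-F\A)^2+FV$ on $L^2(\R^2)$. Here $p=-i\nabla$, and
$F=F(r)\in[0,1]$ is smooth, vanishes near $r=0$ and equals $1$ for $r\ge1$.

For $b=0$ the scattering theory of such operators was begun by Herbst
\cite{He}. It was developed by time-dependent methods in \cite{HS1,HS2} and by
stationary methods in \cite{ACH,HMV1,HMV2}. The magnetic problem was treated by
Cornean, Herbst and Skibsted \cite{CHS}. Their main result says that, for zero
flux, every scattering state is a sum of states following the stable classical
channels, each described by an explicit comparison dynamics. Our purpose is to
prove this more simply.

\subsection{Classical channels}
Let $\rho$ and $\eta$ be the radial and angular components of $\xi-\A$, so that
$h=\frac12(\rho^2+\eta^2)+V$. The Hamilton vector field is
$\rho\partial_r+r^{-1}X$, where
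\[
 X=\eta\partial_\theta-\big((\eta+b)\rho+V'\big)\partial_\eta
   +(\eta+b)\eta\,\partial_\rho
\]
acts on $\T^*:=\T\times\R^2\ni z=(\theta,\eta,\rho)$. Its fixed points are
given by $\eta=b\rho+V'=0$. Put $\kappa=b'\rho+b^2+V''$, and fix an open
interval $I\subseteq(\min V,\infty)$.

\begin{cond}[Non-degeneracy]\label{c:nd}
No critical value of $V$ lies in $I$, and $\kappa\ne0$ at all fixed points with
$h\in I$.
\end{cond}

Then $\rho\neq0$ at these fixed points, and we divide them into two sets
$\cF^\pm$ by the sign of $\rho$. Since
$\det\partial(h,b\rho+V')/\partial(\theta,\rho)=-\rho\kappa$ there,
$(h,b\rho+V',\eta)$ are local coordinates, and the fixed points form finitely
many smooth branches over $I$. Those in $\cF^+$ are written
$z_j(E)=(\theta_j(E),0,\rho_j(E))$. On the energy surface, in the coordinates
$(\theta,\eta)$, the linearization of $X$ is
$\left(\begin{smallmatrix}0&1\\-\kappa&-\rho\end{smallmatrix}\right)$. Its
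eigenvalues are $\rho\beta$ and $\rho\tilde\beta$, where
\[
 \beta=-\tfrac12+\tfrac12\sqrt{1-4\kappa/\rho^2},\qquad\tilde\beta=-1-\beta .
\]
The points with $\kappa<0$ are saddles and form the sets $\cF^\pm_\sa$. The
rest of $\cF^+$, denoted by $\cF^+_\si$, consists of sinks, and the rest of
$\cF^-$ consists of sources.

\begin{cond}[Zero flux]\label{c:flux}
$\int_0^{2\pi}b\,d\theta=0$.
\end{cond}

\begin{cond}[No exceptional orbits]\label{c:exc}
No orbit of $X$ runs from $\cF^+_\sa$ to $\cF^-_\sa$.
\end{cond}

\subsection{Comparison dynamics at a sink}\label{ss:dyn}
We recall the two constructions of \cite{CHS}, which are modelled on
\cite{HS1}.

\subsubsection{High energies}\label{sss:high}
Suppose $0<4\kappa<\rho^2$ on $z_j(I)$, that is, $-\frac12<\beta<0$. The
construction starts from a function $\eta_E(\theta)$, smooth in $(E,\theta)$
near $\{\theta=\theta_j(E)\}$, such that with
$\rho_E=(2(E-V)-\eta_E^2)^{1/2}$
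\begin{equation}\label{eq:eta}
 \eta_E\partial_\theta\eta_E=-(\eta_E+b)\rho_E-V',\quad
 \eta_E(\theta_j)=0,\quad\partial_\theta\eta_E(\theta_j)=\rho_j\beta .
\end{equation}
In \cite{CHS} the interval is free of resonances, so that Sternberg's theorem
supplies such a function. We allow any smooth solution of \eqref{eq:eta}. Put
\[
 \omega_E(\theta)=(\theta-\theta_j)\exp\int_{\theta_j}^\theta
 \Big(\frac{\beta\rho_E(\theta')}{\eta_E(\theta')}
 -\frac1{\theta'-\theta_j}\Big)d\theta' .
\]
For $y=x/t$ in a neighbourhood $D$ of the curve
$y_j(E)=\rho_j(\cos\theta_j,\sin\theta_j)$, determine $E=E(y)\in I$ from
$|y|\,\partial_E\rho_E(\theta)=1$, and let
\[
 S(t,x)=r\rho_E(\theta)-tE,\qquad w(t,x)=r^{-\beta(E)}\omega_E(\theta).
\]
As in \cite{CHS}, $I$ is taken so short that $(E,w)$ are coordinates on $tD$;
a longer interval is treated piece by piece. For $\phi\in L^2(I\times\R)$ set
\[
 U(t)\phi=1_{tD}\,\e^{iS}\,\big|\det\partial(E,w)/\partial x\big|^{1/2}\phi(E,w),
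\]
and let $\hat E$ be multiplication by $E$. (This $w$ is the one of
\cite[Section 1]{CHS}. The formula in \cite[Section 10]{CHS} differs by a
smooth factor $1+O(\theta-\theta_j)$. That changes $U(t)\phi$ by $o(1)$, since
$\theta-\theta_j=O(t^\beta)$ for bounded $w$.)

\subsubsection{Small energies}\label{sss:low}
Suppose $b(\theta_j)=V'(\theta_j)=0$ and $\Re\beta<-\frac13$ on $I$. After a
rotation $\theta_j=0$. Let
\begin{gather*}
 h_0(y,\xi)=\tfrac12\xi^2+V(0)+\alpha_1y_2\xi_2+\alpha_2y_2^2,\\
 \alpha_1=-\frac{b'(0)}{\xi_1},\qquad
 \alpha_2=\frac{b'(0)}{\xi_1}+\frac{b'(0)^2+V''(0)}{2\xi_1^2},
\end{gather*}
and $J=\{\xi_1>0\,|\,\frac12\xi_1^2+V(0)\in I\}$. Let $H_0(t)$ be the Weyl
quantization of $h_0(x/t,\xi)$. On $\Ran1_J(p_1)$ define $U(t)$ by
$i\partial_tU=H_0U$, $U(1)=1$, and put $\hat E=\frac12p_1^2+V(0)$. (In
\cite{CHS} the constant $V(0)$ is left out of $J$ and $\hat E$.)

\subsection{The theorem}
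We write $\Op$ for Weyl quantization.

\begin{thm}\label{thm:main}
Suppose Conditions \ref{c:nd}--\ref{c:exc}.
\begin{enumerate}[\normalfont(i)]
\item The eigenvalues of $H$ in $I$ have finite multiplicity and do not
accumulate in $I$. For compact $K\subset I\setminus\sigma_{pp}(H)$ and
$\nu>\frac12$,
\[
 \sup_{E\in K,\ \epsilon>0}
 \|\jx^{-\nu}(H-E\mp i\epsilon)^{-1}\jx^{-\nu}\|<\infty .
\]
\end{enumerate}
Suppose in addition that $I\cap\sigma_{pp}(H)=\emptyset$.
\begin{enumerate}[\normalfont(i)]\setcounter{enumi}{1}
\item There are mutually orthogonal projections $P_j$, commuting with $H$, such
that $\sum_jP_j=1_I(H)$ and
\[
 P_jf(H)=\operatorname*{s-lim}_{t\to\infty}\e^{itH}\Op(Fc)\e^{-itH}f(H).
\]
Here $f\in C_0^\infty(I)$, and $c\in C_0^\infty(\T^*)$ is any function equal to
$1$ near $z_j(\supp f)$ and to $0$ near $z_i(\supp f)$ for $i\ne j$.
\item $P_j=0$ for every branch in $\cF^+_\sa$.
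\item For either dynamics of Subsection \ref{ss:dyn}, the limit
$\Omega_j=\operatorname*{s-lim}_{t\to\infty}\e^{itH}U(t)$ exists and is
isometric, $H\Omega_j=\Omega_j\hat E$, and $\Ran\Omega_j=\Ran P_j$.
\end{enumerate}
\end{thm}

This comprises all the numbered theorems of \cite{CHS} (6.4, 9.2, 10.1, 10.3,
11.1 and 11.2) and its Propositions 8.1 and 8.2. As in \cite{CHS}, the
existence of $\Omega_j$ and the intertwining relation use neither Conditions
\ref{c:flux} and \ref{c:exc} nor the absence of eigenvalues. We do not need the
resonance condition \cite[Condition 9.1]{CHS} for (iii), or any assumption that
$\beta\ne\tilde\beta$. The extension to nonzero flux outlined in
\cite[Section 13]{CHS} is not treated here.

\subsection{The method and its sources}
In \cite{CHS}, part (i) rests on propagation of singularities, separate bounds
at sources, sinks and saddles, an induction over the saddles, and a bootstrap
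for generalized eigenfunctions. We replace these by one formula,
\eqref{eq:G}, for the symbol of a conjugate operator. Deriving a Mourre
estimate from an escape function is a known method. The closest work is that of
Colin de Verdi\`ere and Saint-Raymond \cite{CS,CdV} on operators of order zero
on closed manifolds, where the escape function is glued from pieces near an
attractor and a repeller. Our formula is instead a scalar version of Lewowicz's
Liapunov function for systems without bounded orbits \cite{Le}; see also
\cite{Ma}.

Part (ii) uses the usual method of propagation observables \cite{DG}. One
observable suffices. It is built from a monotone quantity found in \cite{CHS}.

For (iii), \cite{CHS} invokes the main theorem of \cite{HS2}. For (iv) it
localizes the state to shrinking regions of phase space, in two different ways.
We use fixed cutoffs only and obtain all three results from the recursion
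\eqref{eq:rec}. The decaying observables at the sinks are those of
\cite{HS1,CHS}, and the idea of excluding saddles by the uncertainty principle
is due to \cite{HS2}. Quantizing an exact defining function of the unstable
manifold, and using only a first order bound for it, is taken from Dyatlov
\cite{Dy}. Alternating cutoffs with propagators is familiar from the theory of
resonances, see \cite{NZ}.

\subsection{Organization of paper}
Section \ref{sec:cl} contains the classical mechanics, and (i) is proved in
Section \ref{sec:lap}. Sections \ref{sec:pre} and \ref{sec:proj} give (ii). The
recursion is derived in Section \ref{sec:rep} and applied to the saddles in
Section \ref{sec:sad}. Sections \ref{sec:wave} and \ref{sec:ac} give (iv).
Apart from textbook operator theory and Weyl calculus, we quote only Mourre's
theorem and the unstable manifold theorem.

\section{Classical mechanics}\label{sec:cl}

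Let $\ell=b\rho+V'$ and $q=\ell^2+\eta^2$. By Condition \ref{c:flux}, $b$ has a
periodic primitive $\tilde b$. We have
\[
 X(\rho-\tilde b)=\eta^2,\qquad X\eta=-\ell-\rho\eta,\qquad
 X\ell=(\kappa+b\eta)\eta .
\]
Hence on any compact range of energies, for $C$ large,
\begin{equation}\label{eq:Phi1}
 \Phi_1=C(\rho-\tilde b)-2\ell\eta\quad\text{satisfies}\quad X\Phi_1\ge q .
\end{equation}
This is the observable $a_2$ of \cite[Section 2]{CHS}.

\subsection{An escape function}
Let $z(\tau)$ be the orbit of $X$ with $z(0)=z$, and let
$R_\tau(z)=\exp\int_0^\tau\rho(z(\tau'))\,d\tau'$ be the factor by which $r$
changes along it.

\begin{lemma}\label{lem:nontrap}
If $h(z)\in I$, then $\sup_{\tau\in\R}R_\tau(z)=\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq:Phi1}, $\Phi_1$ is constant on each of the two limit sets of the
orbit. These are invariant, so $q=0$ on them. Being connected, each is a single
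fixed point. Suppose $R_\tau(z)$ is bounded. Then the forward limit lies in
$\cF^-$ and the backward limit in $\cF^+$, so the orbit is not constant. A
non-constant orbit cannot end at a source or begin at a sink. Thus both limits
are saddles, contrary to Condition \ref{c:exc}.
\end{proof}

\begin{lemma}\label{lem:escape}
Let $K\subset I$ be compact. For some $T>0$ the smooth function
\begin{equation}\label{eq:G}
 G=\int_0^T(R_\tau-R_{-\tau})\,d\tau
\end{equation}
satisfies $\{h,rG\}=(X+\rho)G\ge1$ on $\{h\in K\}$.
\end{lemma}
\begin{proof}
From $R_{\sigma+\tau}(z)=R_\sigma(z)R_\tau(z(\sigma))$ we get
$(X+\rho)R_\tau=\partial_\tau R_\tau$, and so
\[
 (X+\rho)G=R_T+R_{-T}-2 .
\]
If the lemma fails, there are $z_n$ with $h(z_n)\in K$ and $R_{\pm n}(z_n)<3$.
Let $\tau_n$ maximize $R_\tau(z_n)$ over $[-n,n]$. If $n-|\tau_n|$ is bounded,
then so are these maxima, because $\rho$ is bounded. In that case $R_\tau(z)$
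is bounded on $\R$ at any limit point $z$ of $(z_n)$. Otherwise
$n-|\tau_n|\to\infty$ along a subsequence, and any limit point $z$ of the
corresponding $z_n(\tau_n)$ has $R_\tau(z)\le1$ for all $\tau$. Both
alternatives contradict Lemma \ref{lem:nontrap}.
\end{proof}

\begin{remark}
It is asked in \cite{CHS} whether a Mourre estimate at small energies could
remove Condition \ref{c:exc}. No homogeneous escape function $rG$ can do so:
along an exceptional orbit it would be strictly increasing and tend to zero at
both ends.
\end{remark}

\subsection{The flow of $(x/t,\xi)$}
Put $y=x/t$ and $s=|y|$. We identify $(y,\xi)$, $y\neq0$, with
$(s,z)\in(0,\infty)\times\T^*$. In the time $\ln t$ the motion is generated by
\[
 \cX=(\nabla_\xi h-y)\cdot\nabla_y-\nabla_yh\cdot\nabla_\xi
    =(\rho-s)\partial_s+s^{-1}X .
\]
The zeros of $\cX$ with energy in $I$ are the points
$\Lambda_j(E)=(\rho_j(E),z_j(E))$. We write
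$\Lambda(K)=\bigcup_j\Lambda_j(K)$ and $\Lambda_j=\Lambda_j(I)$.

\begin{lemma}\label{lem:Phi}
Let $K\subset I$ be compact and $s_0>0$. There is a smooth real $\Phi$ on
$[0,\infty)\times\T^*$, compactly supported in $z$ and independent of $s$ for
large $s$, such that $s\cX\Phi\ge0$ everywhere and
\[
 s\cX\Phi\ge q+s(\rho-s)^2\quad\text{for }h\in K,\ s\le s_0 .
\]
\end{lemma}
\begin{proof}
Take $0\le f\in C_0^\infty(I)$ with $f=1$ on $K$. Let $\bar\rho(z)$ be a smooth
function which near each branch of $\cF^\pm$ equals the value of $\rho$ at the
point of that branch with energy $h(z)$. On $\supp f(h)$ we then have
$|X\bar\rho|+(\bar\rho-\rho)^2\le Cq$, and after increasing $s_0$ also
$|\rho|,|\bar\rho|\le s_0$. Let $\vartheta(s)$ be smooth, non-decreasing, equal
to $s$ for $s\le s_0$ and eventually constant. Then
\[
 s\cX(2\vartheta\bar\rho-\vartheta^2)
 =2s\vartheta'(\bar\rho-\vartheta)(\rho-s)+2\vartheta X\bar\rho .
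\]
The first term on the right is non-negative for $s\ge s_0$, and it is at least
$s(\rho-s)^2-s(\bar\rho-\rho)^2$ for $s\le s_0$. By \eqref{eq:Phi1} we may take
$\Phi=f(h)(C'\Phi_1+2\vartheta\bar\rho-\vartheta^2)$ with $C'$ large.
\end{proof}

\section{Limiting absorption principle}\label{sec:lap}

Let $S^m$ be the class of symbols with
$|\partial_x^\alpha\partial_\xi^{\alpha'}a|\le
C_{\alpha\alpha'}\jx^{m-|\alpha|}$. We use the Weyl calculus for the metric
$\jx^{-2}dx^2+d\xi^2$ \cite[Sections 18.5, 18.6]{Ho}, including the sharp
G\aa rding inequality: if $0\le a\in S^m$, then $\Op(a)\ge-C\jx^{m-1}$. The
Weyl symbol $\bar h$ of $H$ equals $h$ for $r\ge1$. For $f\in C_0^\infty(\R)$,
\begin{equation}\label{eq:fc}
 \big(f(H)-\Op(Ff(h))\big)\jx\quad\text{is bounded.}
\end{equation}
This follows from the Helffer--Sj\"ostrand formula, since
$(H-\zeta)\Op((\bar h-\zeta)^{-1})-1\in\Op S^{-1}$, with seminorms bounded by
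powers of $|\Im\zeta|^{-1}$ for bounded $\zeta$.

Mourre's theorem \cite{Mo}, in the form of \cite[Chapter 7]{ABG}, reads as
follows. Let $H$ be semibounded, let $A$ be self-adjoint, and suppose that the
first two commutators of $(H+i)^{-1}$ with $A$ are bounded. Suppose that on a
bounded open interval $I'$
\begin{equation}\label{eq:mourre}
 1_{I'}(H)\,i[H,A]\,1_{I'}(H)\ge1_{I'}(H)+\text{a compact operator}.
\end{equation}
Then $I'$ contains finitely many eigenvalues, counted with multiplicity.
Moreover, for $\nu>\frac12$ the operator
$\langle A\rangle^{-\nu}(H-\zeta)^{-1}\langle A\rangle^{-\nu}$ is bounded
uniformly for $\Im\zeta\ne0$ and $\Re\zeta$ in a compact subset of
$I'\setminus\sigma_{pp}(H)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $I'\Subset I$, and take $0\le f\in C_0^\infty(I)$ with $f=1$ on $I'$. With
$G$ given by Lemma \ref{lem:escape} for $K=\supp f$, put
\[
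 A=\Op\big(F\,rG\,f(h)\big).
\]
The symbol lies in $S^1$ and has compact support in $\xi$. Thus $A$ and
$[A,\jx]$ belong to $\Op S^1$, and $A$ is essentially self-adjoint on the
Schwartz space by Nelson's commutator theorem \cite[Theorem X.37]{RS}. The
operators $[H,A]$ and $[[H,A],A]$ belong to $\Op S^0$, and $(H+i)^{-1}$
preserves the Schwartz space. This gives the two bounded commutators.

Modulo $S^{-1}$ the symbol of $i[H,A]$ is $Ff(h)(X+\rho)G\ge Ff(h)$. Hence
\[
 i[H,A]\ge\Op(Ff(h))-C\jx^{-1}.
\]
As $\jx^{-1}1_{I'}(H)$ is compact, \eqref{eq:fc} yields \eqref{eq:mourre}.
Finally $A\jx^{-1}$ is bounded, so by interpolation
$\langle A\rangle^\nu\jx^{-\nu}$ is bounded for $\frac12<\nu\le1$.
\end{proof}

\section{Preliminary estimates}\label{sec:pre}

From now on $I\cap\sigma_{pp}(H)=\emptyset$. For compact $K\subset I$ we write
$\cH_K=\Ran1_K(H)$, and $\psi(t)=\e^{-itH}\psi$. Part (i) and Kato's smoothness
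theorem \cite[Theorem XIII.30]{RS} give
\begin{equation}\label{eq:kato}
 \int\|\jx^{-1}\psi(t)\|^2\,dt\le C\|\psi\|^2,\qquad\psi\in\cH_K .
\end{equation}

For a function $a(s,z)$ and $t\ge1$ put
\[
 a^w=\Op\big(F(r)\,a(r/t,z)\big),\qquad Q_t(a)=\e^{itH}a^w\e^{-itH}.
\]
For $a\in C_0^\infty([0,\infty)\times\T^*)$, and for $a=\Phi$, these symbols
are bounded in $S^0$ uniformly in $t$.

Let $\cA=C_0^\infty((0,\infty)\times\T^*)$. For $a\in\cA$ and large $t$,
$a^w=\Op(a(x/t,\xi))$ is a semiclassical operator with parameter $1/t$; see
\cite[Chapter 4]{Zw}. With
$\{a,c\}=\nabla_\xi a\cdot\nabla_yc-\nabla_ya\cdot\nabla_\xi c$ we have, in
operator norm,
\begin{gather}
 Q_t(a)Q_t(c)=Q_t(ac)+(2it)^{-1}Q_t(\{a,c\})+O(t^{-2}),\label{eq:prod}\\
 \|Q_t(a)\|\le\sup|a|+O(t^{-1}),\qquad
 Q_t(a)\ge-O(t^{-1})\ \text{ if }a\ge0,\label{eq:norm}\\
 \tfrac d{dt}Q_t(a)=t^{-1}Q_t(\cX a)+O(t^{-3}).\label{eq:heis}
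\end{gather}
These hold uniformly on bounded subsets of $\cA$, also for matrix-valued
symbols. In \eqref{eq:heis} we used that $\jx$ is comparable to $t$ on the
support, and that the Weyl expansion of $[H,a^w]$ has no second order term.

\begin{prop}\label{prop:int}
If $a\in C_0^\infty([0,\infty)\times\T^*)$ vanishes near $\Lambda(K)$, then
\[
 \int_1^\infty\|Q_t(a)\psi\|^2\,\frac{dt}t\le C\|\psi\|^2,\qquad\psi\in\cH_K .
\]
\end{prop}
\begin{proof}
Take $f\in C_0^\infty(I)$ equal to $1$ on $K$ and supported so close to $K$
that $af(h)$ vanishes near $\Lambda(I)$. By \eqref{eq:fc} and \eqref{eq:kato}
we may replace $a$ by $af(h)$. Then $q+(\rho-s)^2>0$ on $\supp a$, so Lemma
\ref{lem:Phi} provides $\Phi$ with $s|a|^2\le Cs\cX\Phi$. Since $t^{-1}=s/r$,
the operator
\[
 C\big(\partial_t\Phi^w+i[H,\Phi^w]\big)-t^{-1}(a^w)^*a^w
\]
has the symbol $r^{-1}(CFs\cX\Phi-F^2s|a|^2)\ge0$ in $S^{-1}$, modulo $S^{-2}$
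and uniformly in $t$. It is therefore bounded below by $-C'\jx^{-2}$. Take the
expectation in $\psi(t)$, integrate, and use \eqref{eq:kato} and the
boundedness of $\Phi^w$.
\end{proof}

Suppose $a\in\cA$ vanishes near $\Lambda(K)$. Choose a real $\tilde a\in\cA$
with the same property and with $\tilde a=1$ on $\supp a$. Then
$Q_t(a)=Q_t(\tilde a)Q_t(a)+O(t^{-1})$, and the Cauchy--Schwarz inequality
gives, for each $\psi\in\cH_K$,
\begin{equation}\label{eq:tail}
 \lim_{T\to\infty}\ \sup_{\psi'\in\cH_K,\ \|\psi'\|\le1}\
 \int_T^\infty|\langle\psi',Q_t(a)\psi\rangle|\,\frac{dt}t=0 .
\end{equation}

\section{Projections $P_j$}\label{sec:proj}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $\psi\in\cH_K$, and let $k\in\cA$ be locally constant near $\Lambda(K)$.
Then $\cX k$ vanishes near $\Lambda(K')$ for a compact neighbourhood $K'$ of
$K$. By \eqref{eq:heis} and \eqref{eq:tail}, $1_{K'}(H)Q_t(k)\psi$ converges as
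$t\to\infty$. Since $[H,k^w]=O(t^{-1})$, the factor $1_{K'}(H)$ can be dropped,
and the limit operator commutes with $H$. By Proposition \ref{prop:int} the
limit is zero if $k=0$ near $\Lambda(K)$.

We may therefore define $P_j\psi=\lim Q_t(k)\psi$, using any $k$ that equals
$1$ near $\Lambda_j(K)$ and $0$ near the other $\Lambda_i(K)$. By
\eqref{eq:prod} the $P_j$ are mutually orthogonal projections on $\cH_K$. They
extend by continuity to $\Ran1_I(H)$, and by zero to its complement.

Next let $k=1$ near all of $\Lambda(K)$. For Schwartz functions $\phi$ we have
$\|x\e^{-itH}\phi\|=O(t)$, because $i[H,x]=p-F\A$ is $H$-bounded. By density,
for each $\epsilon>0$ there is $g\in C_0^\infty([0,\infty))$, equal to $1$ on
an interval $[0,s_0]$ with $s_0>\max_j\max_K\rho_j$, such that
\[
 \limsup_{t\to\infty}\|(1-g(r/t))\psi(t)\|\le\epsilon .
\]
Let $f\in C_0^\infty(I)$ equal $1$ near $K$. Then $a=g(s)f(h)-k$ vanishes near
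$\Lambda(K)$, and by \eqref{eq:fc}
\[
 (g(r/t)-k^w)\psi(t)=a^w\psi(t)+O(\|\jx^{-1}\psi(t)\|).
\]
By Proposition \ref{prop:int} and \eqref{eq:kato} the right side tends to zero
along a sequence of times. Thus $\|\psi-\sum_jP_j\psi\|\le\epsilon$, which
proves $\sum_jP_j=1_I(H)$.

For $c$ as in the theorem and $K=\supp f$ it follows that
\[
 \Op(Fc)\psi(t)=\Op(Fc)k^w\psi(t)+o(1)=(ck)^w\psi(t)+o(1),
\]
and $ck$ is one of the symbols that define $P_j$.
\end{proof}

Since the symbol defining $P_j$ can be supported arbitrarily close to
$\Lambda_j(K)$, \eqref{eq:prod} and \eqref{eq:norm} also give
\begin{equation}\label{eq:van}
 Q_t(c)\psi\to0\quad\text{if }\psi\in P_j\cH_K
 \text{ and }c\in\cA\text{ vanishes on }\Lambda_j(K).
\end{equation}

\section{Repeated localization}\label{sec:rep}

We now approximate a state in $\Ran P_j$, uniformly in time, by vectors for
which \eqref{eq:van} holds with a rate.

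Fix $j$ and $E_0\in I$. Let $\lambda_0=\Lambda_j(E_0)$, and let $\gamma_\sigma$
be the flow of $\cX$. We say that a smooth $\R^d$-valued function $Y$, defined
near $\lambda_0$, has \emph{rate $>\mu$} if
\[
 \cX Y=-MY
\]
for a smooth matrix $M$ whose eigenvalues at $\lambda_0$ have real parts
$>\mu$. The tensor power $Y^{\otimes n}$ then has rate $>n\mu$.

Suppose finitely many such functions are given, each with its own $\mu$. After
a constant linear change of the components of $Y$ we have
$\frac12(M+M^{\rm tr})\ge\mu'>\mu$ on a small neighbourhood $\cN$ of
$\lambda_0$. We cut $Y$ off outside $\cN$, so that $Y\in\cA$. Choose a
neighbourhood $\cN_0$ of $\lambda_0$ with $\gamma_\sigma(\cN_0)\subset\cN$ for
$|\sigma|\le1$. Solving the linear equation for $Y$ along the flow gives smooth
matrices $m_\sigma$ with
\begin{equation}\label{eq:contr}
 Y\circ\gamma_\sigma=m_\sigma Y,\quad|m_\sigma|\le\e^{-\mu'\sigma}
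 \quad\text{on }\gamma_{-\sigma}(\cN_0),\quad0\le\sigma\le1 .
\end{equation}
Differentiating $Q_{\e^ut}(a\circ\gamma_{\sigma-u})$ in $u$ and using
\eqref{eq:heis}, we obtain Egorov's formula
\begin{equation}\label{eq:egorov}
 Q_{\e^\sigma t}(a)=Q_t(a\circ\gamma_\sigma)+O(t^{-2}),\qquad
 a\in C_0^\infty(\cN_0),\quad0\le\sigma\le1 .
\end{equation}

Choose $k,\chi,\chi_0\in\cA$ with values in $[0,1]$ such that
\begin{itemize}
\item $k=1$ on $\cN$, and $k=0$ near $\Lambda_i$ for $i\ne j$;
\item $\supp\chi\subset\cN_0$, and $\chi=1$ on $\supp\chi_0$;
\item $\chi_0=1$ near $\Lambda_j(K)$, where $K$ is a small compact
neighbourhood of $E_0$.
\end{itemize}
Let $\psi\in P_j\cH_K$ be a unit vector. Given $t_0$, put $t_n=\e^nt_0$,
$Q_n=Q_{t_n}$ and
\[
 \psi_0=Q_0(k)\psi,\qquad\psi_{n+1}=Q_{n+1}(\chi)\psi_n .
\]
Since $\sum_nt_n^{-1}=O(t_0^{-1})$, \eqref{eq:norm} gives $\|\psi_n\|\le2$ for
large $t_0$.

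\begin{lemma}\label{lem:approx}
For every $\epsilon>0$ there are arbitrarily large $t_0$ such that
$\|\psi_n-\psi\|\le\epsilon$ for all $n$.
\end{lemma}
\begin{proof}
Let $u_n=Q_n(k)\psi-\psi_n$, $B=Q_{n+1}(\chi)$ and $v=Q_{n+1}(k)\psi$. We have
$k=1$ on the supports of $\chi$ and $\chi\circ\gamma_1$. By \eqref{eq:prod} and
\eqref{eq:egorov}, both $BQ_{n+1}(k)$ and $BQ_n(k)$ therefore equal
$B+O(t_n^{-1})$. Hence
\[
 u_{n+1}=Bu_n+(1-B)v+O(t_n^{-1}).
\]
For self-adjoint $B$ we have the identity
\[
 \|Bu+(1-B)v\|^2=\langle u,Bu\rangle+\langle v,(1-B)v\rangle
 -\langle u-v,B(1-B)(u-v)\rangle .
\]
Up to $O(t_n^{-1})$, $B\le1$ and $B(1-B)\ge0$. Consequently
\[
 \|u_{n+1}\|^2\le\|u_n\|^2+\Theta(t_{n+1})+Ct_n^{-1},\qquad
 \Theta(t)=|\langle\psi,Q_t(k^2(1-\chi))\psi\rangle| .
\]
The symbol $k^2(1-\chi)$ vanishes near $\Lambda(K)$, so by \eqref{eq:tail}
\[
 \int_T^{\e T}\sum_{n\ge0}\Theta(\e^nt_0)\,\frac{dt_0}{t_0}
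 =\int_T^\infty\Theta(t)\,\frac{dt}t\to0\quad\text{as }T\to\infty .
\]
Thus $\sum_n\Theta(t_n)$ is as small as we please for suitable large $t_0$, and
since $u_0=0$, so is $\sup_n\|u_n\|$. Finally, $Q_t(k)\psi\to\psi$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $Y$ have rate $>1$.
\begin{enumerate}[\normalfont(a)]
\item $\limsup_nt_n\|Q_n(Y)\psi_n\|\le C$, with $C$ independent of $t_0$.
\item Suppose also that on $\cN$ the differential $dY$ vanishes along
$\Lambda_j$, and that $\Lambda_j$ is the zero set of a submersion $Y_0$ of rate
$>0$. Then there is $\delta>0$ such that
\[
 \|Q_n(c)\psi_n\|=O(t_n^{-\delta}),\qquad
 \|Q_n(a\cdot Y)\psi_n\|=O(t_n^{-1-\delta}),
\]
uniformly for $a$ and $c$ in bounded subsets of $C_0^\infty(\cN)$ with $c=0$ on
$\Lambda_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $Y$ have any rate $>\mu$, and put $m=(\chi\circ\gamma_1)m_1$. By
\eqref{eq:contr}, $(\chi Y)\circ\gamma_1=mY$ and $|m|\le\e^{-\mu'}$. Applying
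\eqref{eq:prod}, then \eqref{eq:egorov}, then \eqref{eq:prod} again, we find
\begin{gather*}
 Q_{n+1}(Y)Q_{n+1}(\chi)=Q_n(m)Q_n(Y)+t_n^{-1}Q_n(c_Y)+O(t_n^{-2}),\\
 2ic_Y=\e^{-1}\{Y,\chi\}\circ\gamma_1-\{m,Y\}.
\end{gather*}
So for large $n$ the numbers $N_n=\|Q_n(Y)\psi_n\|$ satisfy
\begin{equation}\label{eq:rec}
 N_{n+1}\le\e^{-\mu}N_n+t_n^{-1}\|Q_n(c_Y)\psi_n\|+Ct_n^{-2}.
\end{equation}
The last two terms are at most $Ct_n^{-1}$, with $C$ independent of $t_0$. For
$\mu>1$ this gives $t_{n+1}N_{n+1}\le\e^{1-\mu}t_nN_n+\e C$, and (a) follows.

For (b), apply \eqref{eq:rec} to $Y_0$ with $\mu=\delta>0$ small. We get
$\|Q_n(Y_0)\psi_n\|=O(t_n^{-\delta})$. By Taylor's formula $c=c'\cdot Y_0$ with
$c'\in C_0^\infty(\cN)$, so \eqref{eq:prod} gives the first bound. Now apply
\eqref{eq:rec} to $Y$ with $\mu>1+\delta$, decreasing $\delta$ if necessary.
The symbol $c_Y$ vanishes on $\Lambda_j$, because $dY$ does and $\gamma_1$
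fixes each point of $\Lambda_j$. Hence
$N_{n+1}\le\e^{-\mu}N_n+O(t_n^{-1-\delta})$, and so $N_n=O(t_n^{-1-\delta})$.
The second bound follows from \eqref{eq:prod}, since $\{a,Y\}$ also vanishes on
$\Lambda_j$.
\end{proof}

\section{$P_j=0$ at $\cF^+_\sa$}\label{sec:sad}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
The local unstable manifold of a hyperbolic fixed point of a smooth vector
field is smooth and depends smoothly on parameters \cite{Ir}. At $z_j(E)$ it is
a graph $\eta=\eta^u(E,\theta)$ with slope $\rho_j\beta$. Put
\[
 \Gamma=\eta-\eta^u(h,\theta),\qquad\Gamma'=s(\theta-\theta_j(h)).
\]
The surface $\Gamma=0$ is invariant, so $X\Gamma$ is a smooth multiple of
$\Gamma$. At $z_j(E)$ the factor is the stable eigenvalue $\rho_j\tilde\beta$.
As $\cX\Gamma=s^{-1}X\Gamma$ and $\tilde\beta<-1$, the function $\Gamma$ has
rate $>1$. On $\Lambda_j$ we have $\{\Gamma,h\}=0$ and
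$\{\Gamma,\theta\}=s^{-1}$. Thus $\Gamma'=0$ and $\{\Gamma,\Gamma'\}=1$ there.

Apply Section \ref{sec:rep} with $Y=\Gamma$, and cut off $\Gamma'$ outside
$\cN$ as well. Suppose $P_j\cH_K$ contains a unit vector $\psi$, and take
$\psi_n$ as in Lemma \ref{lem:approx}. By \eqref{eq:prod},
\[
 |\langle\psi_n,Q_n(\{\Gamma,\Gamma'\})\psi_n\rangle|
 \le2t_n\|Q_n(\Gamma)\psi_n\|\,\|Q_n(\Gamma')\psi_n\|+O(t_n^{-1}).
\]
By \eqref{eq:van}, $Q_n(\{\Gamma,\Gamma'\})\psi\to\psi$ and
$Q_n(\Gamma')\psi\to0$. Letting $n\to\infty$ and using Lemma
\ref{lem:decay}\,(a), we obtain $1-C\epsilon\le C\epsilon$ with $C$ independent
of $\epsilon$. This is false for small $\epsilon$. Hence $P_j\cH_K=0$, and
$E_0\in I$ was arbitrary.
\end{proof}

\section{Wave operators at $\cF^+_\si$}\label{sec:wave}

In this section we prove Theorem \ref{thm:main} (iv) except for the inclusion
$\Ran P_j\subseteq\Ran\Omega_j$. We also show that in both regimes $U(t)$ has a
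generator $H_0(t)$ with the following property.
\begin{itemize}
\item[(P)] Near $\Lambda_j$ the symbol of $H_0(t)$ is $(h-W)(x/t,\xi)$. Here
$W=a\cdot Y$ with $a$ smooth, $Y$ vanishes on $\Lambda_j$, and there is $Y_0$
such that $Y$ and $Y_0$ satisfy the hypotheses of Lemma \ref{lem:decay}\,(b) at
every point of $\Lambda_j$.
\end{itemize}
For real $k\in\cA$ supported near $\Lambda_j$, (P) and the calculus give
\begin{equation}\label{eq:T}
 T_k:=\partial_tk^w+i(H_0k^w-k^wH)=-i(Wk)^w+t^{-1}c^w+O(t^{-2}),
\end{equation}
where $c=\cX k-\frac12\{W,k\}$. This symbol vanishes on $\Lambda_j$, since
$\cX$ and $dW$ do.

\subsection{High energies}
Differentiating $\rho_E^2+\eta_E^2=2(E-V)$ in $E$, we find at
$\theta=\theta_j(E)$
\[
 \partial_E\rho_E=\rho_j^{-1},\qquad
 \rho_j\partial_E^2\rho_E=-(\partial_E\rho_E)^2-(\partial_E\eta_E)^2<0 .
\]
So $E(y)$ is well defined near the curve $y_j$, and $(E,\theta)$ are local
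coordinates. The same is true of $(E,w_1)$, where $w_1=w(1,\cdot)$. Put also
$S_1=S(1,\cdot)$. Equation \eqref{eq:eta} gives
$\partial_\theta\rho_E=b+\eta_E$. Hence $v=\nabla S_1-\A$ has radial and
angular components $\rho_E$ and $\eta_E$, and
$E=-\partial_tS=y\cdot\nabla S_1-S_1$. With
\[
 Z=\xi-\nabla S_1(y)
\]
we have $h=\frac12Z^2+v\cdot Z+E$. Using $\nabla E=(\nabla^2S_1)y$ we get
\begin{equation}\label{eq:Z}
 \cX Z=-MZ,\quad M_{il}=\partial_iv_l,\qquad\cX y=Z+v-y .
\end{equation}
Conservation of $h$ on the invariant set $Z=0$, and the equation
$\eta_E\partial_\theta\omega_E=\beta\rho_E\omega_E$, now give
\begin{equation}\label{eq:cons}
 (v-y)\cdot\nabla E=0,\qquad(v-y)\cdot\nabla w_1=\beta w_1 .
\end{equation}
Differentiate \eqref{eq:cons} at $y_j(E)$, where $v=y$ and $w_1=0$. This shows
that $\nabla E$ and $\nabla w_1$ are eigenvectors of $M$ with eigenvalues $1$
and $1+\beta$. So $Z$ has rate $>\frac12$. Since
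$\cX w_1=\beta w_1+Z\cdot\nabla w_1$, the submersion $Y_0=(Z,w_1)$ has rate
$>0$. Its zero set is $\Lambda_j$.

Let $\phi\in C_0^\infty(I\times\R)$ and write $U(t)\phi=\e^{iS}u$. For large
$t$ we have $u\in C_0^\infty(tD)$ and $\|u\|=\|\phi\|$. By \eqref{eq:cons}, $E$
and $w=t^{-\beta}w_1$ are constant along $\dot x=v(x/t)$, so that
$i\partial_tu=\frac12(p\cdot v+v\cdot p)u$. On the other hand
\begin{equation}\label{eq:gauge}
 \e^{-iS}H\e^{iS}=\tfrac12p^2+\tfrac12(p\cdot v+v\cdot p)+E .
\end{equation}
Thus the generator of $U(t)$, on functions supported in $tD$, is
$H_0=H-\frac12(p-\nabla S)^2$. Property (P) holds with $W=\frac12Z^2$ and
$Y=Z^{\otimes2}$.

The function $u$ has the form
$t^{-1-\beta/2}\,d(y)\,\phi(E(y),t^{-\beta}w_1(y))$, with $d$ smooth and
$\beta=\beta(E(y))$. Each $x$-derivative produces a factor
$O(t^{-1-\beta}\ln t)$. Hence $\|p^\alpha u\|=O(t^{-\mu|\alpha|})$ for some
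$\mu>\frac12$. In particular $\|(H-H_0)U(t)\phi\|$ is integrable, so $\Omega_j$
exists and is isometric. By \eqref{eq:gauge},
$HU(t)\phi-U(t)\hat E\phi\to0$, which gives $H\Omega_j=\Omega_j\hat E$.

Finally let $\supp\phi\subset K\times\R$ with $K\subset I$ compact. Let
$k\in\cA$ be supported near $\Lambda_j$ and equal to $1$ near $\Lambda_j(K)$.
Choose $g\in C_0^\infty(D)$, equal to $1$ near $y_j(K)$, such that $(1-k)g$
vanishes on $\{Z=0\}$. Then $(1-k)g=a\cdot Z$, where $a$ is bounded with all
its derivatives. As $g^wU(t)\phi=U(t)\phi$ for large $t$,
\begin{equation}\label{eq:range}
 \|(1-k^w)U(t)\phi\|\le C\|Z^wU(t)\phi\|+O(t^{-1})\to0 .
\end{equation}
Here $g^w$ and $Z^w$ are the Weyl quantizations at $y=x/t$, so that
$Z^w=p-\nabla S$. Since $\Omega_j\phi\in\cH_K$, we conclude that
$P_j\Omega_j\phi=\Omega_j\phi$.

\subsection{Small energies}
Now let
\[
 Z=(y_1-\xi_1,\ y_2,\ \xi_2),
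\]
whose zero set, for $\xi_1\in J$, is $\Lambda_j$. Near $\Lambda_j$ we have
$\theta=y_2/\xi_1+O(|Z|^2)$. Taylor expansion of
\[
 h=\tfrac12\xi^2-b(\theta)(\xi_2\cos\theta-\xi_1\sin\theta)
   +\tfrac12b(\theta)^2+V(\theta)
\]
shows that $W=h-h_0=O(|Z|^3)$. Therefore, modulo $O(|Z|^2)$,
\[
 \cX Z_1=-Z_1,\qquad
 \cX\binom{Z_2}{Z_3}=B\binom{Z_2}{Z_3},\qquad
 B=\begin{pmatrix}\alpha_1-1&1\\-2\alpha_2&-\alpha_1\end{pmatrix}.
\]
The matrix $B=B(\xi_1)$ has trace $-1$ and determinant $\kappa/\xi_1^2$, so its
eigenvalues are $\beta$ and $\tilde\beta$. Thus $Z$ has rate $>\frac13$, and
(P) holds with $Y_0=Z$ and $Y=Z^{\otimes3}$.

Let $\phi$ be a Schwartz function with $\phi=g(p_1)\phi$ for some
$g\in C_0^\infty(J)$. Since $p_1$ commutes with $U(t)$, we may cut off
$\alpha_1$ and $\alpha_2$ outside $\supp g$. The Heisenberg equations for
$Z(t)=U(t)^*Z^wU(t)$ give
\begin{gather*}
 \binom{Z_2(t)}{Z_3(t)}=t^{B(p_1)}\binom{x_2}{p_2},\\
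 \frac d{dt}\big(tZ_1(t)\big)
 =\alpha_1'(p_1)\Re\big(Z_2(t)Z_3(t)\big)+\alpha_2'(p_1)Z_2(t)^2 .
\end{gather*}
For some $\mu\in(\frac13,\frac12)$ the matrix $t^{B(\xi_1)}$ and all its
$\xi_1$-derivatives are $O(t^{-\mu})$ on $\supp g$. So $Z_1(t)$ is
$t^{-1}(x_1-p_1)$ plus a quadratic form in $(x_2,p_2)$ whose coefficients,
with their derivatives, are $O(t^{-2\mu})$. It follows that any product of $n$
components of $Z^w$, applied to $U(t)\phi$, is $O(t^{-n\mu})$.

Let $k\in\cA$ be real, supported near $\Lambda_j$, and equal to $1$ near
$\{Z=0,\ \xi_1\in\supp g\}$. Then \eqref{eq:range} holds as before, now with
$g=g(\xi_1)$. Since $Z$ is linear,
$(aZ_l)^w=a^wZ_l^w-(2it)^{-1}\{a,Z_l\}^w$ exactly. Using this repeatedly in
\eqref{eq:T}, we obtain
\[
 \big\|\tfrac d{dt}\e^{itH}k^wU(t)\phi\big\|=\|T_k^*U(t)\phi\|
 =O(t^{-3\mu}+t^{-1-\mu}).
\]
Hence the isometry $\Omega_j$ exists. The symbol
$(h-\frac12\xi_1^2-V(0))k$ vanishes on $\Lambda_j$, so
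$(Hk^w-k^w\hat E)U(t)\phi\to0$, and $H\Omega_j=\Omega_j\hat E$. Finally
\eqref{eq:range} gives $P_j\Omega_j\phi=\Omega_j\phi$.

\section{Asymptotic completeness}\label{sec:ac}

\begin{proof}[End of the proof of Theorem \ref{thm:main} (iv)]
We treat both regimes together. Fix $E_0\in I$ and apply Section \ref{sec:rep}
to the functions $Y$ and $Y_0$ of (P). Since $\Ran\Omega_j$ is closed and $E_0$
is arbitrary, it suffices to show that each unit vector $\psi\in P_j\cH_K$ lies
in $\Ran\Omega_j$.

Let $g=g(y)\in C_0^\infty(D)$, respectively $g=g(\xi_1)\in C_0^\infty(J)$, be
equal to $1$ near $\supp\chi_0$, and put $L=g^w\chi_0^w$. The factor $g^w$
ensures that $U(t)U(t)^*L=L$, and it changes the symbol of $\chi_0^w$ only by
$O(t^{-\infty})$. Thus
\begin{equation}\label{eq:cook}
 \tfrac d{dt}\,U(t)^*L\e^{-itH}
 =U(t)^*\big(T_{\chi_0}+O(t^{-2})\big)\e^{-itH}.
\end{equation}
Given $\epsilon>0$, take $\psi_n$ as in Lemma \ref{lem:approx} and define
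\[
 \phi_\epsilon(t)=U(t)^*L\e^{-itH}\psi_n,\qquad t_n\le t<t_{n+1}.
\]
The jump of $\phi_\epsilon$ at $t_{n+1}$ is $O(t_n^{-1})$, because
$\chi_0(\chi-1)=0$. For $t=\e^\sigma t_n$ with $0<\sigma<1$, equations
\eqref{eq:cook}, \eqref{eq:T} and \eqref{eq:egorov} give
\[
 \|\phi_\epsilon'(t)\|\le\|Q_n((W\chi_0)\circ\gamma_\sigma)\psi_n\|
 +t^{-1}\|Q_n(c\circ\gamma_\sigma)\psi_n\|+O(t^{-2}).
\]
By (P) and \eqref{eq:contr}, $(W\chi_0)\circ\gamma_\sigma=a_\sigma\cdot Y$ with
$a_\sigma$ bounded in $C_0^\infty(\cN)$. The symbol $c\circ\gamma_\sigma$
vanishes on $\Lambda_j$. Lemma \ref{lem:decay}\,(b) therefore yields
$\|\phi_\epsilon'(t)\|=O(t^{-1-\delta})$.

So the jumps of $\phi_\epsilon$ are summable and its derivative is integrable,
and $\phi_\epsilon(t)$ converges. It stays within $C\epsilon$ of
$U(t)^*L\psi(t)$, and $\epsilon$ is arbitrary. Hence $U(t)^*L\psi(t)$ converges
to some $\phi$. Since $Q_t(\chi_0)\psi\to P_j\psi=\psi$,
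\[
 U(t)\phi=L\psi(t)+o(1)=\psi(t)+o(1),
\]
that is, $\psi=\Omega_j\phi$.
\end{proof}

\end{document}
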